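\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\vd}{\vec{\mathsf d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\spine}{%
  \foreach \i in {0,1,2,3}{
    \fill[black!30] (2*\i,0) -- ++(-.4,-.6) -- ++(.8,0) -- cycle;
    \node at (2*\i,-.85) {$D_{\i}$};
    \fill (2*\i,0) circle (2pt);}
  \foreach \i in {1,2,3}{
    \draw[->,thick] (2*\i-2,0) -- node[below]{$e_{\i}$} (2*\i-.08,0);}
  \draw[dashed] (-.8,0) node[left]{$h_0$} -- (0,0);
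  \draw[dashed] (6,0) -- (6.8,0) node[right]{$t_4$};}

\title{A short proof of the slit-slide-sew involution on hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bettinelli and Korkotashvili introduced an involution on hypermaps that transfers one unit of degree between two faces by sliding along an extremal geodesic. We give a simpler proof of their theorem. The extremal geodesic is characterized by a vertex labeling subject to one inequality per edge, and sliding leaves each of these inequalities unchanged. No competing paths are examined and no cases are distinguished.

The same computation proves the companion bijection for faces of degree one. Together with a short duality argument, this yields the transfer identities and the counting formula for constellations and quasiconstellations.
\end{abstract}

\section{Introduction}

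This note concerns the \emph{slit-slide-sew} involution~$\Phi$ of Bettinelli and Korkotashvili~\cite{BK23,BK24}, which extends to hypermaps the constructions of~\cite{Bet14,Bet20}. The main theorem of~\cite{BK23}, numbered~5 there, says that~$\Phi$ is indeed an involution. We give a simpler proof of this statement, for the same mapping and in full generality (Theorem~\ref{thminvol} below). We also derive its enumerative consequences, without using any result of~\cite{BK23}.

\paragraph{Hypermaps.}
Let $p\ge2$. A \emph{$p$-hypermap} is a map on the oriented sphere, with \emph{dark} and \emph{light} faces, in which every edge has one side of each shade and all dark faces have degree~$p$. A face is \emph{flawed} if~$p$ does not divide its degree. The hypermap is a \emph{$p$-constellation} if no face is flawed, and a \emph{quasi-$p$-constellation} if exactly two are.

\paragraph{Enumeration.}
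Let $\ba=(a_1,\dots,a_r)$ consist of positive integers with sum~$pn$. A $p$-hypermap has \emph{type}~$\ba$ if its light faces are numbered $f_1,\dots,f_r$, and each~$f_i$ has degree~$a_i$ and one marked corner. It then has~$n$ dark faces and, by Euler's formula, $V(\ba)=(p-1)n-r+2$ vertices. Write~$C(\ba)$ for the number of these hypermaps. If at most two coordinates of~$\ba$ are not multiples of~$p$, then
\begin{equation}\label{formula}
C(\ba)=\kappa_{\ba}\,\frac{\big((p-1)n-1\big)!}{V(\ba)!}\prod_{i=1}^r\alpha(a_i),
\qquad
\alpha(x)=\frac{x!}{\lfloor x/p\rfloor!\,\big(x-\lfloor x/p\rfloor-1\big)!},
\end{equation}
with $\kappa_{\ba}=1$ for constellations and $\kappa_{\ba}=p-1$ for quasiconstellations. This is due to Tutte~\cite{Tut62} for $p=2$, to Bousquet-M\'elou and Schaeffer~\cite{BMS00} for constellations, and to Collet and Fusy~\cite{CF14} for quasiconstellations.

\paragraph{Combinatorial identities.}
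The bijections of~\cite{BK23} explain the next two identities, from which~\eqref{formula} follows.

\begin{prop}\label{proptwo}
Suppose that $a_1\ge2$ and that~$\ba$ is congruent modulo~$p$ either to $(j,-j,0,\dots,0)$ for some~$j$, or to $(1,0,\dots,0,-1,0,\dots,0)$ with the~$-1$ in position at least~$3$. Then, with $\tilde\ba=(a_1-1,a_2+1,a_3,\dots,a_r)$,
\begin{equation}\label{eqtwo}
\big(a_1-\lceil a_1/p\rceil\big)(a_2+1)\,C(\ba)=(\tilde a_1+1)\big(\tilde a_2-\lceil\tilde a_2/p\rceil\big)\,C(\tilde\ba).
\end{equation}
\end{prop}

\begin{prop}\label{propone}
Suppose that $a_1=1$ and that exactly one other coordinate of~$\ba$ is not a multiple of~$p$. Then, with $\tilde\ba=(\tilde a_2,\dots,\tilde a_r)=(a_2+1,a_3,\dots,a_r)$,
\begin{equation}\label{eqone}
(a_2+1)\,C(\ba)=V(\tilde\ba)\big(\tilde a_2-\lceil\tilde a_2/p\rceil\big)\,C(\tilde\ba).
\end{equation}
\end{prop}

\paragraph{Methodology.}
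The mapping~$\Phi$ slides the map along a canonical path, the \emph{lightest geodesic}. The difficulty is to show that this path, run backward, is again the canonical one after the slide. In~\cite{BK23}, a better path is assumed to exist. It leaves the sliding path on one of two sides and returns on one of two sides, and each of the four configurations is traced back to the original map on a figure. The case $p=2$ is handled in~\cite{Bet20} by the same tracing-back method. We know of no other proof.

We argue directly instead. A path is the lightest geodesic if and only if some labeling of the vertices \emph{certifies} it, by one inequality per edge (Lemma~\ref{lemcert}). The slide can be seen as keeping the vertices in place and moving some half-edges one step along the path. The opposite labeling then certifies the reversed path, by the one-line identity~\eqref{key}. This identity also settles the bijection for faces of degree one, whose proof is left to the reader in~\cite{BK23}.

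\paragraph{Related works.}
The mappings and the statements about them are those of~\cite{BK23}. Certifying a shortest path by a potential is classical \cite[Section~8.2]{Sch03}; what we add is a certificate for the \emph{lightest} one that is invariant under sliding. To count edges by type, we replace the noncrossing geodesics and auxiliary hypermaps of~\cite{BK23} with the duality between cuts and cycles. The forest appearing there is close to the mobiles of~\cite{BDG04}, and in particular to the path that joins the two flawed faces in the mobiles studied in~\cite{CF14}.

\paragraph{Organization of the paper.}
Section~\ref{secprel} sets the notation, introduces certificates and counts edges by type. Section~\ref{secbij} treats the bijections, and Section~\ref{seccount} deduces~\eqref{formula}. Among the results below, Theorem~\ref{thminvol} depends only on Lemma~\ref{lemcert} and Section~\ref{secsss}.

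\section{Preliminaries}\label{secprel}

\paragraph{Distinguishing a corner.}
We record a marked or distinguished light corner by planting in it a \emph{stub}, a dangling half-edge that does not count toward degrees. A stub cuts its corner in two, so a face of degree~$a$ with its mark offers $a+1$ corners to distinguish. We use the same name for a distinguished corner~$c$ and for its stub, and write~$c^+$ for its vertex.

\paragraph{Edge orientation.}
An \emph{orientation}~$\cO$ directs all edges with their light side on the left, or all with their light side on the right. The other choice is denoted by~$\tilde\cO$. Once an orientation is chosen, an edge~$e$ consists of two half-edges: a \emph{tail} at a vertex~$e^-$ and a \emph{head} at a vertex~$e^+$.

We view each vertex as the cyclic word of its half-edges and stubs, read in the direction in which a light corner goes from a head to a tail, and a dark corner from a tail to a head. These words determine the hypermap. The corner~$c_e$ \emph{preceding}~$e$ is the one read just before the tail of~$e$. Changing the orientation swaps heads with tails and replaces each word~$W$ with its mirror image~$\overline W$.

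\paragraph{Directed metric and geodesics.}
All paths are directed. Let $\vd(u,v)$ be the least length of a path from~$u$ to~$v$; it is finite because every edge lies on the directed contour of a face. We say that an edge~$e$
\begin{itemize}[noitemsep]
\item \emph{leaves}~$v$ if $\vd(v,e^+)=\vd(v,e^-)+1$;
\item \emph{points toward}~$v$ if $\vd(e^+,v)=\vd(e^-,v)-1$.
\end{itemize}
Thus~$e$ leaves~$v$ for~$\cO$ if and only if it points toward~$v$ for~$\tilde\cO$.

The \emph{lightest geodesic} from a stub to a vertex~$v$ is obtained as follows. At each vertex other than~$v$, read on from the head by which we arrived (initially, from the stub), and take the first tail whose edge points toward~$v$. In particular, if~$e$ points toward~$v$, the lightest geodesic from~$c_e$ to~$v$ begins with~$e$.

\paragraph{Certificates.}
Let $\gamma=(e_1,\dots,e_k)$, $k\ge0$, be a path through distinct vertices $v_0,\dots,v_k$, starting from a stub~$h_0$ at~$v_0$. Let~$t_i$ and~$h_i$ be the tail and head of~$e_i$. For $0\le i<k$, write
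\begin{equation}\label{words}
v_i=(h_i\;L_i\;t_{i+1}\;D_i),
\end{equation}
where~$L_i$ and~$D_i$ are possibly empty words. Choose also a word~$L_k$ read at~$v_k$. When~$\gamma$ comes with an exit stub~$t_{k+1}$ at~$v_k$, we take the one given by~\eqref{words}, but the lemma below holds for any choice. We call $L_0,\dots,L_k$ the \emph{blocks} of~$\gamma$, and let~$S$ be the set of all their letters.

Given an integer labeling~$\lambda$ of the vertices, we let each half-edge inherit the label of its vertex. For an edge~$e$ with tail~$t$ and head~$h$, we set
\[
w(e)=\lambda(t)-\lambda(h)+\un_S(t).
\]
The labeling~$\lambda$ \emph{certifies}~$\gamma$ if it decreases by one at each step of~$\gamma$ and $w(e)\le1$ for every edge~$e$ of the hypermap.

\begin{lem}\label{lemcert}
The path~$\gamma$ is the lightest geodesic from~$h_0$ to~$v_k$ if and only if some labeling certifies it.
\end{lem}

\begin{proof}
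If~$\gamma$ is the lightest geodesic, take $\lambda=\vd(\cdot,v_k)$. Then $\lambda(e^-)-\lambda(e^+)\le1$ for every edge~$e$, with equality only if~$e$ points toward~$v_k$. No such edge has its tail in a block: it would have been taken before~$e_{i+1}$ if the block is~$L_i$ with $i<k$, and it cannot start at~$v_k$. Hence $w\le1$.

Conversely, let~$\lambda$ certify~$\gamma$, and add a constant so that $\lambda(v_k)=0$. Labels drop by at most one along each edge, so $\lambda\le\vd(\cdot,v_k)$. Therefore $\vd(v_i,v_k)=\lambda(v_i)=k-i$, and every~$e_i$ points toward~$v_k$. If the tail of~$e$ is in~$L_i$, then $w(e)\le1$ gives $\vd(e^+,v_k)\ge\lambda(e^+)\ge\lambda(v_i)=\vd(v_i,v_k)$, so~$e$ does not point toward~$v_k$. Thus~$\gamma$ takes the first admissible tail at each step.
\end{proof}

\paragraph{Edge types.}
This paragraph is needed only for enumeration. Fix a vertex~$v$. The \emph{slack} of an edge~$e$ is
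\[
s(e)=1+\vd(v,e^-)-\vd(v,e^+)\ge0,
\]
and it vanishes exactly when~$e$ leaves~$v$. By telescoping, the slacks around any face add up to its degree. Applied to dark faces, this gives $s\le p$. An edge is \emph{irregular} if its slack is neither~$0$ nor~$p$.

\begin{prop}\label{propirreg}
The number of irregular edges incident to a face~$f$ is at most the number of flawed faces other than~$f$.
\end{prop}

\begin{proof}
Each vertex is reached from~$v$ by a geodesic, all of whose edges have slack~$0$. So the irregular edges contain no cut and, by planarity, their dual edges form a forest. A leaf of this forest is a face around which exactly one slack is not a multiple of~$p$, hence a flawed face. Each branch of the forest issuing from~$f$ contains a leaf of its own.
\end{proof}

\begin{corol}\label{corleave}
Let~$f$ be a light face of a $p$-constellation, or a flawed face of a quasi-$p$-constellation, and let~$a$ be its degree. Then exactly $a-\lceil a/p\rceil$ edges of~$f$ leave~$v$.
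\end{corol}

\begin{proof}
The slacks around~$f$ lie in $[0,p]$, add up to~$a$, and all but at most one are~$0$ or~$p$. So exactly $\lceil a/p\rceil$ of them are nonzero.
\end{proof}

\section{Bijective interpretation}\label{secbij}

\subsection{Slit slide sew}\label{secsss}

Let~$\gamma$ be as in~\eqref{words}, with $k\ge1$, with an exit stub~$t_{k+1}$, and with~$L_0$ empty. The operation of \cite[Section~3.1]{BK23} cuts the sphere along~$\gamma$, from one stub to the other. Each~$v_i$ splits into a light copy carrying~$L_i$ and a dark copy carrying~$D_i$, and each~$e_i$ into a light copy~$\ell_i$ and a dark copy~$d_i$. One then sews~$\ell_{i+1}$ onto~$d_i$ for $1\le i<k$, the light copy of~$v_i$ landing on the dark copy of~$v_{i-1}$ for $1\le i\le k$. The edge~$\ell_1$ is left dangling and becomes a stub.

Let us keep the names~$v_i$ and~$e_i$ for the dark copies, and~$h_0$ for this stub. The whole operation then reads
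\begin{equation}\label{slide}
v_i=(h_i\;L_i\;t_{i+1}\;D_i)\quad\longmapsto\quad v_i=(h_i\;L_{i+1}\;t_{i+1}\;D_i),\qquad 0\le i\le k,
\end{equation}
with~$L_{k+1}$ empty and the other vertices unchanged. In words, \emph{the path stays in place and each block moves one vertex back}. See Figure~\ref{figslide}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=.95]
\begin{scope}
  \foreach \i in {1,2,3}{
    \draw[fill=yellow!30] (2*\i,0) -- ++(-.4,.6) -- ++(.8,0) -- cycle;
    \node at (2*\i,.85) {$L_{\i}$};}
  \spine
  \node at (-2.4,0) {before};
\end{scope}
\begin{scope}[yshift=-2.5cm]
  \foreach \i in {1,2,3}{
    \draw[fill=yellow!30] (2*\i-2,0) -- ++(-.4,.6) -- ++(.8,0) -- cycle;
    \node at (2*\i-2,.85) {$L_{\i}$};}
  \spine
  \node at (-2.4,0) {after};
\end{scope}
\end{tikzpicture}
\caption{The slide for $k=3$. Triangles stand for sequences of half-edges and stubs. Read from right to left, the second line has the same form as the first.}
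\label{figslide}
\end{figure}

The result is a $p$-hypermap, as one can check on the words. Blocks are detached and reattached at light corners, so the dark faces do not change. Write the contours of the light faces as cyclic words of edges and stubs, in which the two end stubs of~$\gamma$ are called~$e_0$ and~$e_{k+1}$. The block~$L_i$ lay between~$e_i$ and~$e_{i+1}$, and now lies between~$e_{i-1}$ and~$e_i$. So the contours undergo the simultaneous substitutions
\begin{equation}\label{contours}
e_0e_1\mapsto e_0,\qquad e_i\mapsto e_{i-1}\quad(2\le i\le k),\qquad e_{k+1}\mapsto e_ke_{k+1}.
\end{equation}
One unit of degree thus passes from the face of~$h_0$ to the face of~$t_{k+1}$, which may be the same face, and every face keeps its number and mark, if any. The graph is still connected, since contracting~$\gamma$ gives the same graph before and after. The numbers of vertices, edges and faces are unchanged, so the surface is still the sphere.

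\subsection{Face of degree two or more}\label{sectwo}

\paragraph{Involution.}
Let~$\cH$ be the set of all $(\cO,\m,c,e)$ where~$\cO$ is an orientation, $\m$ is any $p$-hypermap, $c$ is a light corner, and~$e$ is an edge that leaves~$c^+$ for~$\cO$. The mapping~$\Phi$ of~\cite{BK23} acts in four steps.
\begin{enumerate}[noitemsep]
\item Switch to~$\tilde\cO$, for which~$e$ points toward~$c^+$.
\item Let $\gamma=(e_1,\dots,e_k)$ be the lightest geodesic from $h_0=c_e$ to~$c^+$, with exit stub $t_{k+1}=c$. Then $e_1=e$ and~$L_0$ is empty.
\item Apply~\eqref{slide}, and call the resulting hypermap~$\tilde\m$.
\item Return $(\tilde\cO,\tilde\m,\tilde c,\tilde e)$, where $\tilde c=h_0$ and $\tilde e=e_k$. The stub~$t_{k+1}$ is erased.
\end{enumerate}

\begin{thm}\label{thminvol}
The mapping~$\Phi$ sends~$\cH$ to itself, and $\Phi\circ\Phi$ is the identity.
\end{thm}

\begin{proof}
Give~$\tilde\m$ the orientation~$\cO$, so that~$v_i$ reads $(t_{i+1}\;\overline{L_{i+1}}\;h_i\;\overline{D_i})$. The path $\tilde\gamma=(e_k,\dots,e_1)$ runs from the stub~$t_{k+1}$, which occupies the corner~$c_{\tilde e}$, to the stub $h_0=\tilde c$. Its blocks are $\varnothing,\overline{L_k},\dots,\overline{L_1}$, so it has the same set~$S$ as~$\gamma$.

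By Lemma~\ref{lemcert}, some labeling~$\lambda$ certifies~$\gamma$ in~$\m$. Label the vertices of~$\tilde\m$ by~$-\lambda$, which decreases by one at each step of~$\tilde\gamma$. The half-edges of~$S$ have moved to a vertex where~$\lambda$ is one higher, and the others have not moved. So a half-edge~$x$ with label~$\lambda(x)$ in~$\m$ has label $\tilde\lambda(x)=-\lambda(x)-\un_S(x)$ in~$\tilde\m$. An edge with tail~$t$ and head~$h$ in~$\m$ now has tail~$h$ and head~$t$, and
\begin{equation}\label{key}
\tilde\lambda(h)-\tilde\lambda(t)+\un_S(h)\;=\;\lambda(t)-\lambda(h)+\un_S(t)\;\le\;1.
\end{equation}
Hence~$-\lambda$ certifies~$\tilde\gamma$, which by Lemma~\ref{lemcert} is the lightest geodesic from~$c_{\tilde e}$ to~$\tilde c^+$.

In particular, $\tilde e$ points toward~$\tilde c^+$ for~$\cO$, that is, $(\tilde\cO,\tilde\m,\tilde c,\tilde e)\in\cH$. A second application of~$\Phi$ slides along~$\tilde\gamma$, which puts each~$L_i$ back at~$v_i$. It returns the initial stub and the last edge of~$\tilde\gamma$, which are~$c$ and~$e$.
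\end{proof}

\begin{rem}
The quantity~\eqref{key} is the drop of~$\lambda$ along an edge halfway through the slide, when the tails in~$S$ have moved and the heads have not. This halfway graph is the same for~$\m$ and for~$\tilde\m$, up to reversal, which explains the symmetry. Note also that the slide preserves the Euler characteristic and that the value of~$p$ plays no role. The proof therefore applies to hypermaps of any genus with arbitrary dark degrees.
\end{rem}

\paragraph{Specialization.}
Take~$\ba$ and~$\tilde\ba$ as in Proposition~\ref{proptwo} and fix~$\cO$. By Theorem~\ref{thminvol} and~\eqref{contours}, $\Phi$ exchanges
\begin{itemize}[noitemsep]
\item the elements $(\cO,\m,c,e)$ of~$\cH$ with~$\m$ of type~$\ba$, $c$ in~$f_2$ and~$e$ on~$f_1$;
\item the elements $(\tilde\cO,\tilde\m,\tilde c,\tilde e)$ of~$\cH$ with~$\tilde\m$ of type~$\tilde\ba$, $\tilde c$ in~$f_1$ and~$\tilde e$ on~$f_2$.
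\end{itemize}
The congruences ensure that Corollary~\ref{corleave} applies to~$f_1$ in~$\m$ and to~$f_2$ in~$\tilde\m$. The two sets are thus counted by the two sides of~\eqref{eqtwo}, and Proposition~\ref{proptwo} follows.

\subsection{Face of degree one}\label{secone}

\paragraph{Setting.}
Let $\ba=(1,a_2,\dots,a_r)$ and $\tilde\ba=(a_2+1,a_3,\dots,a_r)$, the faces for the latter type being numbered $f_2,\dots,f_r$. Fix~$\cO$. Let~$\cN$ be the set of pairs $(\m,c)$ with~$\m$ of type~$\ba$ and~$c$ a corner of~$f_2$. Let~$\tilde\cN$ be the set of triples $(\tilde\m,\tilde v,\tilde e)$ with~$\tilde\m$ of type~$\tilde\ba$, $\tilde v$ a vertex, and~$\tilde e$ an edge of~$f_2$ that leaves~$\tilde v$ for~$\tilde\cO$. In our notation, the two mappings of \cite[Section~3.3]{BK23} are again shifts of blocks, in which one block makes up a whole vertex.

\paragraph{Suppressing a face.}
Given $(\m,c)\in\cN$, use~$\tilde\cO$ and erase the mark of~$f_1$. Let~$e_1$ be the loop bounding~$f_1$ and~$v_1$ its vertex. Let $(e_2,\dots,e_k)$, $k\ge1$, be the lightest geodesic from the corner of~$f_1$ to~$c^+$, and set $t_{k+1}=c$. Then~\eqref{words} defines its blocks $L_1,\dots,L_k$, and~$L_1$ begins with~$t_1$. Move each~$L_i$ to~$v_{i-1}$ as in~\eqref{slide}, where $v_0=(L_1)$ is a new vertex. With~$\tilde\m$ the result, set $\Psi_-(\m,c)=(\tilde\m,v_0,e_k)$.

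The contour~$(e_1)$ disappears, and the others follow the last two rules of~\eqref{contours}. The graph stays connected, gains a vertex and loses a face, so~$\tilde\m$ is a $p$-hypermap of type~$\tilde\ba$.

\paragraph{Adding a face.}
Given $(\tilde\m,\tilde v,\tilde e)\in\tilde\cN$, use~$\cO$. Let $(e_1,\dots,e_k)$ be the lightest geodesic from $h_0=c_{\tilde e}$ to $v_k=\tilde v$, and take for~$L_k$ the whole word of~$v_k$, read so as to end with~$h_k$. Move each~$L_i$, $1\le i\le k$, to~$v_{i-1}$ as in~\eqref{slide}, and delete the emptied vertex~$v_k$. Now~$h_k$ is followed by~$t_k$, so the loop~$e_k$ bounds a new light face~$f_1$, which we mark. With~$\m$ the result, set $\Psi_+(\tilde\m,\tilde v,\tilde e)=(\m,h_0)$.

The old contours follow the first two rules of~\eqref{contours}. The graph stays connected, loses a vertex and gains a face, so $(\m,h_0)\in\cN$.

\begin{thm}\label{thmone}
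The mapping~$\Psi_-$ is a bijection from~$\cN$ to~$\tilde\cN$, with inverse~$\Psi_+$.
\end{thm}

\begin{proof}
In either construction, take a labeling~$\lambda$ that certifies the geodesic; for~$\Psi_-$, extend it by $\lambda(v_0)=\lambda(v_1)+1$. The letters of $L_1,\dots,L_k$ move to a vertex where~$\lambda$ is one higher, and no other half-edge moves. So~\eqref{key} holds for every edge. After reversing the orientation, $-\lambda$ therefore certifies
\begin{itemize}
\item in the case of~$\Psi_-$, the path $(e_k,\dots,e_1)$ from the corner preceding~$e_k$ to~$v_0$, with blocks $\varnothing,\overline{L_k},\dots,\overline{L_1}$;
\item in the case of~$\Psi_+$, the path $(e_{k-1},\dots,e_1)$ from the corner of~$f_1$ to the stub~$h_0$, with blocks $\overline{L_k},\dots,\overline{L_1}$.
\end{itemize}
By Lemma~\ref{lemcert}, these paths are lightest geodesics. In the first case, this shows that~$e_k$ leaves~$v_0$ for~$\tilde\cO$, so $\Psi_-(\m,c)\in\tilde\cN$. In both cases, the other mapping uses exactly this path and these blocks. It thus puts every block back, and restores the distinguished elements.
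\end{proof}

Under the hypothesis of Proposition~\ref{propone}, either $a_2\equiv-1\pmod p$ and~$\tilde\m$ is a constellation, or $a_2\equiv0\pmod p$ and~$\tilde\m$ is a quasiconstellation in which~$f_2$ is flawed. By Corollary~\ref{corleave}, the equality $|\cN|=|\tilde\cN|$ is then~\eqref{eqone}.

\section{Recovering the counting formula}\label{seccount}

We finish with the routine passage from the identities to~\eqref{formula}, by induction on~$r$.

For $r=1$, join each dark face to the vertices at its corners. This connected graph has $n+V(\ba)=pn+1$ nodes and~$pn$ edges, so it is a tree. Removing the dark face along the edge that follows the mark leaves an ordered list of~$p$ hypermaps of the same kind, some possibly reduced to a vertex. So $C((pn))$ is the number of $p$-ary trees with~$n$ nodes, namely $(pn)!/\big(n!\,((p-1)n+1)!\big)$, in agreement with~\eqref{formula}.

For $r\ge2$, permute the coordinates so that~$p$ divides $a_3,\dots,a_r$. Repeated use of~\eqref{eqtwo} lowers~$a_1$ to~$1$, and~\eqref{eqone} then lowers~$r$. All the prefactors are positive, so it suffices to check that the right-hand side of~\eqref{formula} obeys the same relations. We have $\alpha(1)=1$ and, for $x\ge2$,
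\[
\big(x-\lceil x/p\rceil\big)\,\alpha(x)=\delta_x\,x\,\alpha(x-1),
\]
where $\delta_x=p-1$ if $p\mid x$ and $\delta_x=1$ otherwise. Relation~\eqref{eqtwo} thus reduces to $\kappa_{\ba}\delta_{a_1}=\kappa_{\tilde\ba}\delta_{\tilde a_2}$. As $V(\tilde\ba)=V(\ba)+1$ in~\eqref{eqone}, that relation reduces to $\kappa_{\ba}=\kappa_{\tilde\ba}\delta_{\tilde a_2}$. In each of these two equalities, both sides equal $p-1$. This proves~\eqref{formula}.

\end{document}
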